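\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\be}{\mathbf e}
\newcommand{\bd}{\mathbf d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Powers of Hamiltonian cycles and arbitrary minimum degree]{Powers of Hamiltonian cycles in randomly augmented graphs of arbitrary minimum degree}
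\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many random edges must be added to an $n$-vertex graph of minimum degree $\alpha n$ to create the $m$-th power of a Hamiltonian cycle. We show that $O(n)$ edges suffice if and only if $\alpha>\frac{m-1}{m+1}$. For every $\alpha\in(0,1)$ and every $m\ge C_0(1-\alpha)^{-3}$, where $C_0$ is an absolute constant, we determine the exponent of the threshold probability, which turns out to depend continuously on $\alpha$. We also identify the limit of the exponent as $\alpha$ decreases to $\frac k{k+1}$, for all $m>k\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

For integers $m\ge2$ and $n>2m$ let $C_n^m$ be the graph on $\ZZ_n$ that joins two elements if their cyclic distance is at most $m$. An $n$-vertex graph has property $\cP^m$ if it contains a copy of $C_n^m$, that is, the $m$-th power of a Hamiltonian cycle. We regard $m$ as fixed and $n$ as large, and a.a.s.\ means with probability tending to one. As in the work of Dudek, Reiher, Ruci\'nski, and Schacht~\cite{DRRS}, a pair $(\alpha,p)$ is said to \emph{ensure} $\cP^m$ if
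\[
 \min\big\{\PP\big(G\cup G(n,p)\in\cP^m\big)\colon v(G)=n,\ \delta(G)\ge\alpha n\big\}\longrightarrow1\,.
\]

Both ends of the range of $\alpha$ are understood. Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS} proved that no random edges are needed for $\alpha\ge\frac m{m+1}$, and for $\alpha=0$ the threshold is $n^{-1/m}$ by~\cite{KNP,R}. Extending a theorem of Bohman, Frieze, and Martin~\cite{BFM}, the main result of~\cite{DRRS} states that for $\alpha>\frac k{k+1}$ and large $C$ the pair $(\alpha,C/n)$ ensures $\cP^{k+1}$, and that paper asks what happens for smaller $\alpha$. Nenadov and Truji\'c~\cite{NT} and, independently, Antoniuk, Dudek, Reiher, Ruci\'nski, and Schacht~\cite{ADRRS} raised the power to $2k+1$. For $m=2$, B\"ottcher, Parczyk, Sgueglia, and Skokan~\cite{BPSS} found the threshold for every $\alpha$. Our first result gives the optimal minimum degree for linearly many random edges and all powers.

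\begin{theorem}\label{thm:linear}
Let $m\ge2$ and $\alpha\in(0,1)$. There is a constant $C$ such that $(\alpha,C/n)$ ensures $\cP^m$ if and only if $\alpha>\frac{m-1}{m+1}$.
\end{theorem}

Thus the bound $\frac k{k+1}$ in~\cite{DRRS} can be lowered to $\frac k{k+2}$ and no further. The theorem is new for even $m\ge4$, where~\cite{ADRRS,NT} require $\alpha>\frac m{m+2}$. For $K_{m+1}$-factors the corresponding statement is due to Han, Morris, and Treglown~\cite{HMT}.

The necessity of the degree condition comes from a familiar example. Let $G_\alpha$ arise from $K_n$ by deleting all edges inside a set $Y$ of size $\lfloor(1-\alpha)n\rfloor$, and suppose that $\alpha\le\frac{m-1}{m+1}$. In a copy of $C_n^m$ the $n$ cliques formed by $m+1$ consecutive vertices contain on average at least $2-o(1)$ vertices of $Y$. But a.a.s.\ $G(n,C/n)$ has at most $\log n$ triangles, and $\Omega(n)$ vertices of $Y$ are isolated in it. Then only $O(\log n)$ of these cliques can contain three or more vertices of $Y$, while $\Omega(n)$ of them contain exactly one, which is a contradiction.

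Less is known when more random edges are needed. B\"ottcher, Montgomery, Parczyk, and Person~\cite{BMPP} showed that any $\alpha>0$ lowers the threshold $n^{-1/m}$ by a power of $n$. Nenadov and Pham~\cite{NP} showed that $p=Cn^{-1/(m-1)}$ suffices with probability at least $1/2$ for $m\ge3$ and $\alpha>\frac1{m+1}$. Most other work concerns values of $\alpha$ just above $\frac k{k+1}$. Here~\cite{ADRRS} settled finitely many $m$ for each $k$, and Antoniuk, Dudek, and Ruci\'nski~\cite{ADR1} settled $k=1$. For $k\ge2$ and large $m$ the same authors~\cite{ADR2} gave bounds on the exponent, which meet when $m(m+1)/(k^2+1)$ is a square. They also solved the cases $k\in\{2,3\}$, $m\le20$, except for $(k,m)=(2,19)$.

Our second result concerns all values of $\alpha$. Let $\psi(t)=\sum_{i\ge0}\max\{t-i,0\}$. This convex function vanishes for $t\le0$ and interpolates linearly between the values $\binom{t+1}2$ at the nonnegative integers. Put
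\[
 \kappa=\frac\alpha{1-\alpha}\,,\qquad f(x)=\frac{\psi(x-1)+\psi(m-\kappa x)}x\,,\qquad D(m,\alpha)=\min_{0<x\le m}f(x)\,.
\]
For integral $\kappa$ and $x\le m/\kappa$ the value $f(x)$ is the asymptotic density of a \emph{braid} from~\cite{ADRRS,ADR1,ADR2}. The minimum is attained where $x$ or $\kappa x$ is an integer, and it differs from $m\big(\sqrt{1+\kappa^2}-\kappa\big)$ by at most one (see Lemma~\ref{lem:D}).

\begin{theorem}\label{thm:all}
There is an absolute constant $C_0$ such that the following holds for all $m\ge2$ and $0<\alpha<\frac m{m+1}$, where $D=D(m,\alpha)$.
\begin{enumerate}[label=\upshape(\roman*)]
\item For some $c>0$, a.a.s.\ $G_\alpha\cup G(n,cn^{-1/D})\notin\cP^m$.
\item If $m\ge C_0(1-\alpha)^{-3}$, then $(\alpha,n^{-1/D+\eta})$ ensures $\cP^m$ for every $\eta>0$.
\item In any case $(\alpha,n^{-1/(D+C_0)})$ ensures $\cP^m$.
\end{enumerate}
\end{theorem}

So for $m\ge C_0(1-\alpha)^{-3}$ the threshold is $n^{-1/D(m,\alpha)+o(1)}$, also at the points $\alpha=\frac k{k+1}$. The exponent is continuous and strictly monotone in $\alpha$. This contrasts with the jumps for $m=2$ found in~\cite{BPSS}, where the possibility of continuous behaviour was raised for $m=3$.

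Our third result treats the regime of~\cite{DRRS} for all powers. A graph is \emph{$D$-sparse} if every finite nonempty vertex set $U$ spans at most $D(|U|-1)$ edges. A set of integers is $D$-sparse if the graph joining its elements at distance at most $m$ is. Let $D_{k,m}$ be the infimum of all $D$ such that $\ZZ$ has a partition into $k+1$ sets that are $D$-sparse.

\begin{theorem}\label{thm:dirac}
Let $m>k\ge1$ and $\eta>0$. The pair $(\alpha,n^{-1/D_{k,m}+\eta})$ ensures $\cP^m$ for every $\alpha>\frac k{k+1}$, while for some $\alpha>\frac k{k+1}$ the pair $(\alpha,n^{-1/D_{k,m}-\eta})$ does not. Moreover, with $f$ defined by $\kappa=k$, the following holds.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $m\le4k^3$, then $D_{k,m}=\min\{\ell/2,f(\ell-1)\}$, where $\ell$ is the least positive integer with $\psi(m-k\ell)\le\ell/2$.
\item If $m>C_0(k+1)^3$, then $D_{k,m}=\min\{f(j/k)\colon j\in[km]\}$, and for every $\alpha>\frac k{k+1}$ there is $\mu>0$ such that $(\alpha,n^{-1/D_{k,m}-\mu})$ ensures $\cP^m$.
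\end{enumerate}
\end{theorem}

In the language of~\cite{ADR1,ADR2}, part~(b) determines the $(k,m)$-Dirac over-threshold for every $k$ and all large $m$. The upper bound in~\cite{ADR2} minimises $f$ over the integers only, but the minimiser need not be an integer: for $k=2$ and $m=99$ it is $89/2$. Part~(a) gives $D_{2,19}=17/4$.

These results fall short of a complete solution. We do not remove the factor $n^\eta$, and we have no closed formula for $D_{k,m}$ when $4k^3<m\le C_0(k+1)^3$. For general $\alpha$ and $m<C_0(1-\alpha)^{-3}$ we determine the reciprocal of the exponent only up to an additive constant. The case $m=2$ shows that it can exceed $D(m,\alpha)$ in this range.

\section{Method of patterns}\label{sec:method}

We reduce the theorems to four propositions. The first one is behind the lower bounds. Related estimates for partitions of $C_n^m$ or of powers of paths appear in~\cite{ADR1,ADR2}. Ours concerns a single set of any density, and its proof in Section~\ref{sec:count} is different.

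\begin{prop}[Counting Lemma]\label{prop:count}
Let $L\in[m]$ and let $a\le m$ and $b\ge0$ be reals with
\begin{equation}\label{eq:ab}
 \psi(x-1)+\psi(m-y)\ge ax-by
\end{equation}
for all integers $0\le x\le L$ and $0\le y\le m$. If $S\subseteq\ZZ_n$ contains at most $L$ of any $m$ consecutive elements, then $S$ spans at least $a|S|-b(n-|S|)$ edges of $C_n^m$.
\end{prop}

For the upper bounds we take a regular partition of $G$ and decide in advance from which class each vertex of the cycle is taken, as in the proof of the bandwidth theorem~\cite{BST}. A \emph{word} over a graph $R$ is a map $w$ from an interval of $\ZZ$, or from $\ZZ_n$, to $V(R)$. We speak of \emph{positions} and their \emph{letters}. The \emph{defect graph} $F(w)$ joins two positions at distance at most $m$ if their letters are equal or nonadjacent. These are the edges that $G(n,p)$ has to supply. We call $w$ \emph{$D$-sparse} if $F(w)$ is.

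Let $u$ be a finite word over the complete graph on $\{0,\dots,q\}$. We write $\#u\in\ZZ^{q+1}$ for the vector counting its letters and $u^\infty$ for $\cdots uuu\cdots$. For an ordered clique $K=(v_0,\dots,v_q)$ in a graph $R$, the word $u(K)$ is obtained by substituting $v_i$ for $i$. Given $u$ and $D$, a finite word $z$ over $R$ is a \emph{transition} from $K$ to $K'$ if
\[
 \cdots u(K)\,u(K)\,z\,u(K')\,u(K')\cdots
\]
is $D$-sparse. Any $D$-sparse word that agrees with a shift of $u(K)^\infty$ far to the left and with a shift of $u(K')^\infty$ far to the right yields a transition.

\begin{dfn}
Let $q\ge1$ and $\theta\in(0,1)$. The word $u$ is a \emph{$(q,\theta,D)$-pattern} if it has the following properties, where (P3) and (P4) are required for all graphs $R$.
\begin{enumerate}[label=(P\arabic*)]
\item The word $u^\infty$ is $D$-sparse and $\#u$ is a positive multiple of $(\theta,1,\dots,1)$.
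\item There are transitions $z_0,\dots,z_q$ from $(0,\dots,q)$ to itself such that the vectors $\bd_i=\#z_i-\#u$ form a basis of $\ZZ^{q+1}$, and their sum has the form $(\sigma_0,\sigma,\dots,\sigma)$ with $\sigma_0>\theta\sigma$.
\item There is a transition from every ordered clique $(v_0,\dots,v_q)$ to $(v_1,\dots,v_q,v_0)$.
\item For some integer $s\ge2$ with $\theta\ge\frac{s-2}{s-1}$, not depending on $R$, the following holds. If $Q$ is an ordered $(q-1)$-clique and each of the edges $ab$, $a'b'$ lies in an $s$-clique in the common neighbourhood of $Q$, then there is a transition from $(b,Q,a)$ to $(b',a',Q)$.
\end{enumerate}
The pattern is \emph{linear} if $D=1$, every letter occurs at an isolated position of $F(u^\infty)$, and $F(u^\infty)$ has a \emph{break}, that is, a point between two consecutive positions over which no edge passes.
\end{dfn}

Property (P2) lets us adjust how often each letter is used. The purpose of (P3) and (P4) is to travel through the reduced graph, even though its $(q+1)$-cliques need not be tightly connected. We write $K\sim K'$ if there are sequences of transitions from $K$ to $K'$ and from $K'$ to $K$. The next statement is proved in Section~\ref{sec:connect}.

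\begin{prop}[Connecting Lemma]\label{prop:connect}
Fix a $(q,\theta,D)$-pattern. Let $R$ be a graph with positive vertex weights in which every neighbourhood has more than a proportion $1-\frac1{q+\theta}$ of the total weight. Let $K$ be an ordered $(q+1)$-clique and let $v$ be a vertex of a $(q+1)$-clique $K'$. Then $K'$ has an ordering that starts with $v$ and satisfies $K\sim K'$.
\end{prop}

The patterns we need are constructed in Section~\ref{sec:pattern}.

\begin{prop}[Pattern Lemma]\label{prop:pattern}
There is an absolute constant $C_1$ such that the following holds.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $m=2q$, then there are linear $(q,\theta,1)$-patterns with $\theta$ arbitrarily close to $1/2$.
\item If $\kappa=q-1+\theta<m$ with a rational $\theta\in(0,1)$ and $D=D(m,\alpha)$, then there is a $(q,\theta,D+C_1)$-pattern. If in addition $m\ge C_1(1+\kappa)^3$, then there is a $(q,\theta,D)$-pattern.
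\item If $2\le q\le m$ and $D>D_{q-1,m}$, then there are $(q,\theta,D)$-patterns with arbitrarily small $\theta$.
\end{enumerate}
\end{prop}

The last proposition turns a pattern into a power of a Hamiltonian cycle. Its proof in Section~\ref{sec:embed} is the only place where the Connecting Lemma is used.

\begin{prop}[Embedding Lemma]\label{prop:embed}
If there is a $(q,\theta,D)$-pattern and $\alpha>1-\frac1{q+\theta}$, then $(\alpha,n^{-1/D+\eta})$ ensures $\cP^m$ for every $\eta>0$. If the pattern is linear, then $(\alpha,C/n)$ ensures $\cP^m$ for some constant $C$.
\end{prop}

We now deduce the theorems, using also the elementary Lemma~\ref{lem:D} and Corollary~\ref{cor:blocks}.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Necessity was shown in the introduction. For odd $m$ sufficiency is the result of~\cite{ADRRS,NT} quoted there. For $m=2q$ we have $1-\frac1{q+1/2}=\frac{m-1}{m+1}$, so Propositions~\ref{prop:pattern}(a) and~\ref{prop:embed} apply.
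\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For (i) consider
\[
 \phi(t)=\min_{0\le x\le m}\big(\psi(x-1)+\psi(m-\kappa x+t)-Dx\big)\,.
\]
This function is convex and nondecreasing with $\phi(0)\ge0$, so $\phi(t)\ge bt$ for some $b\ge0$ and all real $t$. Taking $t=\kappa x-y$ gives~\eqref{eq:ab} with $L=m$ and $a=D+b\kappa$. The choice $(x,y)=(m,0)$ shows $a\le m$. By Proposition~\ref{prop:count}, every copy of $C_n^m$ on $V(G_\alpha)$ has at least $D|Y|-O(1)$ edges inside $Y$. Such copies induce at most $2^n|Y|!$ different graphs on $Y$. For $p=cn^{-1/D}$ the probability that $G(n,p)$ contains one of them is at most $2^nc^{D|Y|}n^{O(1)}$, which is $o(1)$ for small $c$.

For (ii) and (iii) take $\alpha'<\alpha$ close to $\alpha$ such that $\frac{\alpha'}{1-\alpha'}=q-1+\theta$ with a rational $\theta\in(0,1)$. Then $\alpha'=1-\frac1{q+\theta}$. Since $D(m,\cdot)$ is continuous, Propositions~\ref{prop:pattern}(b) and~\ref{prop:embed} give both claims with $C_0=C_1+1$.
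\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirac}]
The upper bound follows from Propositions~\ref{prop:pattern}(c) and~\ref{prop:embed} with $q=k+1$.

For the lower bound let $0<D<D_{k,m}$. By compactness there is $\Lambda$ such that every $(k+1)$-colouring of $[\Lambda]$ has a colour class that is not $D$-sparse. Let $G$ consist of $\lfloor n/(2\Lambda)\rfloor$ universal vertices and a balanced complete $(k+1)$-partite graph on the other vertices. Then $\delta(G)\ge\alpha n$ for some $\alpha>\frac k{k+1}$. A copy of $C_n^m$ in $G\cup G(n,p)$ contains $\Omega(n)$ disjoint intervals of length $\Lambda$ without universal vertices. Each of them yields a subgraph of $G(n,p)$ with $v\le\Lambda$ vertices and more than $D(v-1)$ edges. For $p=n^{-1/D}$ the expected number of such subgraphs is $o(n)$, so a.a.s.\ there is no copy of $C_n^m$.

Part (b) now follows from Theorem~\ref{thm:all}, because $D(m,\cdot)$ is continuous and strictly decreasing.

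We turn to (a), noting that $\ell\ge2$. Suppose $m-kj\le j$ and colour successive intervals of length $j$ cyclically with $k+1$ colours. By Corollary~\ref{cor:blocks} the colour classes are $\max\{j/2,f(j)\}$-sparse. We use this with $j=\ell$, where $f(\ell)\le\ell/2$. If $f(\ell-1)<\ell/2$, then $\psi(m-k(\ell-1))<\ell-1$, and we also use $j=\ell-1$, where $f(j)>j/2$. This proves $D_{k,m}\le\min\{\ell/2,f(\ell-1)\}$.

Conversely, consider a partition of $\ZZ$ into $k+1$ sets that are $D$-sparse for some $D<\ell/2$. Put $L=\ell-1$ and $r=m-kL$. The minimality of $\ell$ gives $r\ge1$, $r(r+1)>L$, and $f(L)>L/2$. In particular $L\le m/k\le4k^2$. No class contains more than $L$ of any $m+1$ consecutive integers, so $m+1\le(k+1)L$, that is, $r\le L-1$. Let $b=r+1$ and $a=f(L)+kb$. Then
\[
 a\ge L/2+k\sqrt L\ge L\qquad\text{and}\qquad m-kb=k(L-1-r)+r\ge L-1\ge f(L)\,,
\]
so $L\le a\le m$. Now~\eqref{eq:ab} holds: it is an equality at $(L,kL)$, the function $\psi(x-1)-ax$ decreases on $[0,L]$, and $\psi(m-y)+by$ is minimal at $y=kL$. For large $N$ let $S$ be the largest intersection of a class with $[N]$. Viewing $S$ as a subset of $\ZZ_{N+m}$, Proposition~\ref{prop:count} shows that it spans at least $f(L)|S|-bm$ edges. Hence $D\ge f(L)$.
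\end{proof}

\section{Preliminaries}

\subsection{The function \texorpdfstring{$D$}{D}}
We use the estimates $\frac12t(t+1)\le\psi(t)\le\frac12t^2+t$, valid for $t\ge0$.

\begin{lemma}\label{lem:D}
Let $0<\kappa<m$, $D=D(m,\alpha)$, and $\rho=\sqrt{1+\kappa^2}-\kappa$. Let $x$ be the smallest minimiser of $f$ on $(0,m]$ and $r=m-\kappa x$.
\begin{enumerate}[label=\upshape(\roman*)]
\item One of $x$ and $\kappa x$ is an integer, $x\ge1$, and $0\le r\le x$.
\item We have $x-1+r^2/x\le2D\le2x+2$ and $|D-m\rho|\le1$.
\item If $2D<x+9$, then $x=O((1+\kappa)^2)$ with an absolute implied constant.
\item The value $D$ is continuous and strictly decreasing in $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(t)=tf(t)$. Between consecutive points at which $t$ or $\kappa t$ is an integer, $g$ is linear and so $f$ is monotone. Also $f$ decreases on $(0,1]$ and increases for $t\ge m/\kappa$. If $r>x$, then $x<m$ and $f(x)>(\psi(x-1)+\psi(x))/x\ge x$. As the right derivative of $g$ at $x$ is at most $x$, the function $f$ would decrease to the right of $x$. This proves (i).

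The first part of (ii) follows from the estimates for $\psi$ and from $r\le x$. Since $(x^2+r^2)/x=(1+\kappa^2)x+m^2/x-2m\kappa\ge2m\rho$, we get $D\ge m\rho-1/2$. At $t=m/\sqrt{1+\kappa^2}$ we have $m-\kappa t=\rho t$ and $f(t)\le\frac12(1+\rho^2)t+\rho\le m\rho+1$.

In the situation of (iii) we have $r^2<10x$ by (ii). The left derivative of $g$ at $x$ is at least $x-1-\kappa(r+1)$, and by minimality it is at most $D$. Hence $x/2<\kappa(\sqrt{10x}+1)+11/2$, which gives (iii).

Finally, $D$ is continuous because the minimum may be taken over $[1,m]$. If $\kappa$ is increased to $\kappa'$, then a smaller value of $f$ is attained at $x$ when $r>0$, and at $m/\kappa'$ when $r=0$.
\end{proof}

\subsection{Sparse words}
Up to a small error, sparseness is a local property.

\begin{lemma}\label{lem:local}
Let $w$ be a word on $\ZZ$ or $\ZZ_n$. If any $\Lambda$ consecutive positions induce a $D$-sparse subgraph of $F(w)$, then $w$ is $(D+4m^3/\Lambda)$-sparse.
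\end{lemma}

\begin{proof}
It suffices to consider a finite set $U$ that induces a connected subgraph and is not contained in $\Lambda$ consecutive positions. It lies in an interval of length at most $m|U|$, so it is covered by at most $2m|U|/\Lambda$ disjoint intervals of length at most $\Lambda$. At most $m^2$ edges pass over the right end of each interval. So $U$ spans at most $D(|U|-1)+2m^3|U|/\Lambda$ edges.
\end{proof}

The next lemma allows us to check only unions of whole intervals.

\begin{lemma}\label{lem:whole}
Let $w$ be a word on $\ZZ$ and consider disjoint intervals, called blocks, that have length at most $2D$ and on each of which $w$ is constant. Let $F$ be the subgraph of $F(w)$ induced by the blocks, with every block completed to a clique. If every finite nonempty union $U$ of blocks spans at most $D(|U|-1)$ edges of $F$, then $F$ is $D$-sparse.
\end{lemma}

\begin{proof}
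We must show $e(U)-D|U|\le-D$ for all finite nonempty $U$. This is clear if $U$ lies in one block. Otherwise let $Y$ be a block meeting $U$ and let $U'=U\setminus Y$. The numbers of neighbours in $U'$ of two consecutive elements of $Y$ differ by at most one. Sorting these numbers as $d_1\ge d_2\ge\cdots$, we therefore have $d_{i+1}\ge d_i-1$. If the elements of $Y$ are added to $U'$ in this order, the $i$-th step changes $e(\cdot)-D|\cdot|$ by $d_i+i-1-D$, which is nondecreasing in $i$. So we may replace $U$ by $U'$ or by $U'\cup Y$ without decreasing $e(U)-D|U|$. Repeating this, we reach a union of blocks or a subset of one block.
\end{proof}

At most $\psi(m-y)$ pairs at distance at most $m$ pass over a gap of $y$ positions. Hence we obtain the following.

\begin{corollary}\label{cor:blocks}
Let $S\subseteq\ZZ$ consist of successive blocks of lengths $1\le x_j\le2D$, where the $j$-th block is followed by a gap of length $y_j\ge0$ and $y_{j-1}+x_j+y_j\ge m$. If
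\[
 \sum_{j=a}^b\binom{x_j}2+\sum_{j=a}^{b-1}\psi(m-y_j)\le D\Big(\sum_{j=a}^bx_j-1\Big)
\]
for all $a<b$, then $S$ is $D$-sparse. \qed
\end{corollary}

\subsection{Regular pairs}
We call a pair $(A,B)$ \emph{$(\delta,d)$-regular} if it is $\delta$-regular in the sense of Szemer\'edi and has density at least $d$. It is \emph{$(\delta,d)$-super-regular} if in addition every vertex is adjacent to at least a proportion $d$ of the other side. See~\cite{KS} for the Regularity Lemma and the basic properties of such pairs.

In the next two lemmas the vertices $v$ of a graph $R$ index disjoint large sets $W_v\subseteq V(G)$, and $w$ is a homomorphism to $R$ from a graph $H$ of maximum degree at most $\Delta$. All embeddings send each $s\in V(H)$ into $W_{w(s)}$.

\begin{lemma}[Blow-up Lemma {\cite[Theorem~1 and Remark~13]{KSSb}}]\label{lem:blowup}
Let $\delta$ be small in terms of $d$, $\Delta$, and $v(R)$. Suppose that the edges of $R$ correspond to $(\delta,d)$-super-regular pairs and that $|w^{-1}(v)|=|W_v|\ge d|W_{v'}|$ for all $v,v'$. Then $H$ embeds into $G$. Moreover, for up to $\Delta$ vertices $s$ we may require that the image lies in a prescribed subset of $W_{w(s)}$ of size at least $d|W_{w(s)}|$. \qed
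\end{lemma}

Let $\varphi$ embed $H[X]$ into $G$. The \emph{candidates} of $s\notin X$ are the vertices of $W_{w(s)}$ adjacent to the images of all neighbours of $s$ in $X$. We call $\varphi$ \emph{valid} if every $s\notin X$ has at least $(d/2)^\Delta|W_{w(s)}|$ candidates.

\begin{lemma}\label{lem:greedy}
Let $\delta$ be small in terms of $d$ and $\Delta$, and let the edges of $R$ correspond to $(\delta,d)$-regular pairs. If $X\subseteq V(H)$ has bounded size, then $H[X]$ has at least $\prod_{s\in X}\frac12(d/2)^\Delta|W_{w(s)}|$ valid embeddings.
\end{lemma}

\begin{proof}
Embed the vertices one at a time. By regularity, all but $\Delta\delta|W_{w(s)}|$ of the current candidates of $s$ are adjacent to at least a proportion $d/2$ of the current candidates of each unembedded neighbour of $s$. Choose any such candidate that is still unused.
\end{proof}

Two disjoint tuples of vertices are \emph{joined} if all edges between them are present.

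\begin{lemma}\label{lem:sample}
Let $\delta$ be small in terms of $a$, $b$, $d$, $\delta'$, and let $(A,B)$ be $(\delta,d)$-regular. Let $\cA$ and $\cB$ be independent uniformly random families of disjoint $a$-tuples from $A$ and disjoint $b$-tuples from $B$, of prescribed sizes at least $N$. Each of the following fails with probability $e^{-\Omega(N)}$.
\begin{enumerate}[label=\upshape(\roman*)]
\item The pair $(\cA,\cB)$ is $(\delta',d^{ab}/2)$-regular in the graph of joined tuples.
\item For a constant $\zeta>0$ and given $A_1,\dots,A_a\subseteq A$ of size at least $\zeta|A|$, at least a proportion $\zeta^a/2$ of $\cA$ lies in $A_1\times\dots\times A_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_0$ be the density of $(A,B)$. Counting copies of $K_{a,b}$ and $K_{2a,2b}$ in this regular pair shows that the expected densities of edges and of $4$-cycles between $\cA$ and $\cB$ are $d_0^{ab}+O(\delta)$ and $d_0^{4ab}+O(\delta)$. Exchanging two vertices changes these densities, and the proportion in (ii), by $O(1/N)$. So they are concentrated by Azuma's inequality, applied while exposing the tuples one by one. This gives (ii), and (i) follows from the characterisation of regularity by $4$-cycles~\cite[Theorem~2.1]{Go}.
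\end{proof}

\subsection{Random graphs}
We use three known facts.
\begin{enumerate}[label=(R\arabic*)]
\item If $F$ is a fixed forest, $\mathcal F$ is a family of $\Omega(n^{v(F)})$ copies of $F$ in $K_n$, and $p\ge1/n$, then a.a.s.\ $G(n,p)$ contains a member of $\mathcal F$. This follows from Janson's inequality, see~\cite[Theorem~3.2]{DRRS}.
\item For every $\gamma>0$ there is $C$ such that a.a.s.\ $G(n,C/n)$ contains a path on at least $(1-\gamma)n$ vertices (Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS}).
\item Let $\Phi$ be a random graph on $[n]$ with $\PP(E\subseteq\Phi)\le\tau^{|E|}$ for every edge set $E$. For an absolute constant $C_2$ and $p\ge C_2\tau\log n$, with probability at least $1/2$ the graph $G(n,p)$ contains a possible value of $\Phi$ (Frankston, Kahn, Narayanan, and Park~\cite{FKNP}). By repetition this holds a.a.s.\ for $p\ge C_2\tau\log^2n$.
\end{enumerate}

\section{Proof of the Counting Lemma}\label{sec:count}

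We bound the number of edges of $C_n^m$ that leave $S$ in the forward direction, by sharing each of them between its ends.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Put $A=m-a\ge0$ and
\[
 \Omega=\{(i,j)\in\ZZ^2\colon 0\le i<L,\ j\ge0,\ i+j<m\}\,.
\]
For integers $0\le x\le L$ and $0\le y\le m$ let $\beta(x,y)$ count the $(i,j)\in\Omega$ with $i<x$ and $j<y$. If $x+y\ge m$, then $\beta(x,y)=mx-\psi(x-1)-\psi(m-y)\le Ax+by$ by~\eqref{eq:ab}. If $x+y<m$, then $\beta(x,y)=xy=\frac y{m-x}\beta(x,m-x)\le Ax+by$ as well. Therefore $|\Omega\cap(I\times J)|\le A|I|+b|J|$ for all sets $I$ and $J$. By the max-flow min-cut theorem there is $\omega\colon\Omega\to[0,1]$ with
\begin{equation}\label{eq:omega}
 \sum_i\omega(i,j)\le b\quad\text{for all }j\qquad\text{and}\qquad\sum_j\big(1-\omega(i,j)\big)\le A\quad\text{for all }i\,.
\end{equation}
Choose such an $\omega$ for which $\sum(\omega(i,j)-1/2)^2$ is minimal.

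We claim that $\omega$ is nondecreasing in $j$. Suppose that $j<j'$ and $\omega(i,j)>\omega(i,j')$. Moving a little weight from $(i,j)$ to $(i,j')$ lowers the sum of squares, so the first constraint in~\eqref{eq:omega} must be tight for $j'$. Since $(i',j')\in\Omega$ implies $(i',j)\in\Omega$, there is $i'$ with $\omega(i',j')>\omega(i',j)$. Moving the same weight from $(i',j')$ to $(i',j)$ as well preserves all sums in~\eqref{eq:omega} and lowers the sum of squares, a contradiction. In the same way, $1-\omega$ is nondecreasing in $i$.

Consider the pairs $(s,t)$ with $s\in S$, $t\notin S$, and $t\in\{s+1,\dots,s+m\}$. Such a pair has \emph{type} $(i,j)$ if there are $i$ elements of $S$ and $j$ other elements strictly between $s$ and $t$. All types lie in $\Omega$. We charge $\omega(i,j)$ to $t$ and $1-\omega(i,j)$ to $s$. The pairs with a given $t$ have types $(0,j_0),\dots,(h,j_h)$ with $j_0\le\dots\le j_h$, so $t$ is charged at most $\sum_{i\le h}\omega(i,j_h)\le b$. Likewise each $s$ is charged at most $A$. Hence $S$ spans at least $m|S|-A|S|-b(n-|S|)$ edges.
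\end{proof}

\section{Proof of the Connecting Lemma}\label{sec:connect}

\begin{proof}[Proof of Proposition~\ref{prop:connect}]
Scale the weights to have sum $q+\theta$, and write $\|X\|$ for the weight of a set $X$. The non-neighbours of a vertex, including the vertex itself, have weight less than one. In particular, any $q$ vertices have a common neighbour.

Two ordered $(q+1)$-cliques that differ in one entry are equivalent, because by (P1) the empty word is a transition between them. We call this a \emph{replacement}. By (P3), cyclic shifts are equivalent. Together with (P4) this gives
\begin{equation}\label{eq:jump}
 (b,Q,a)\sim(b',Q,a')
\end{equation}
whenever $ab$ and $a'b'$ are as in (P4).

We first assume that $K$ and $K'$ share a $(q-1)$-clique $Q$ and show that $K$ is equivalent to some ordering of $K'$. Let $ab$ and $a'b'$ be the remaining edges of $K$ and $K'$, and let $R_Q$ be the graph induced by the common neighbourhood of $Q$.

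If $s=2$, then~\eqref{eq:jump} includes $(b,Q,a)\sim(a,Q,b)$. This transposition and the cyclic shifts generate all permutations, so all orderings of $K$ are equivalent, and we conclude by~\eqref{eq:jump}.

Let $s\ge3$. If $ab$ and $a'b'$ lie in one component of $R_Q$, then replacements suffice. Otherwise let $X$ be any component of $R_Q$ and let $Y\ne\emptyset$ be the rest of $R_Q$. We have $\|X\|+\|Y\|\ge1+\theta$. A vertex of $Y$ shows $\|X\|<1$, so $\|Y\|>\theta$. Each vertex of $X$ has non-neighbours of weight less than $1-\|Y\|$ in $X$, and
\[
 (s-1)(1-\|Y\|)\le1-\|Y\|+(s-2)(1-\theta)\le1-\|Y\|+\theta\le\|X\|\,.
\]
So any $s-1$ vertices of $X$ have a common neighbour in $X$, and both $ab$ and $a'b'$ extend to $s$-cliques of $R_Q$. In particular $K$ lies in a $(q+2)$-clique. Using the spare vertex, we can reorder $K$ arbitrarily by replacements, and again we conclude by~\eqref{eq:jump}.

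For the general case recall the following standard fact. If any $q$ vertices of a graph have a common neighbour, then any two $q$-cliques are linked by a sequence of $q$-cliques in which consecutive ones share $q-1$ vertices. This is trivial for $q=1$. For $q\ge2$, cliques that share a vertex are linked by induction, applied in the neighbourhood of that vertex. Given arbitrary cliques, pick a vertex from each, join both to a common neighbour, and extend the two edges to $q$-cliques.

Apply this fact to $q$-cliques contained in $K$ and $K'$, and extend every clique of the sequence by one vertex. The special case above shows that $K$ is equivalent to an ordering of $K'$. A cyclic shift brings $v$ to the front.
\end{proof}

\section{Proof of the Pattern Lemma}\label{sec:pattern}

We write $v^j$ for a block of $j$ letters $v$, and for $Q=(v_1,\dots,v_{q-1})$ we put $Q^j=v_1^j\cdots v_{q-1}^j$. The unit vectors of $\ZZ^{q+1}$ are $\be_0,\dots,\be_q$.

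\subsection{Even powers}
\begin{proof}[Proof of Proposition~\ref{prop:pattern}(a)]
Call a word \emph{tame} if it consists of blocks of length one (\emph{short}) or two whose letters run cyclically through a $(q+1)$-clique, and any $q$ consecutive blocks include at most one short block. Successive blocks with the same letter are then separated by $m-1$ or $m$ positions. They are joined by a single edge of the defect graph in the first case and by none in the second. So the defect graph is a union of disjoint paths, and tame words are $1$-sparse.

Let $u_0=0\,1^2\cdots q^2$ and $y_0=0^21^2\cdots q^2$. For $i\in[q]$ let $y_i$ arise from $y_0y_0$ by shortening the first block of letter $i$. For large $N$ put
\[
 u=u_0^Ny_0y_1\cdots y_q\,.
\]
The word $u^\infty$ is tame, and (P1) holds with some $\theta$ tending to $1/2$ as $N\to\infty$. There is a break just before $y_0$. The letter $0$ is isolated in $u_0^N$, and the short block of $y_i$ is isolated too.

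All transitions take place in the middle of the stretch $u_0^N$. For (P2) we replace one copy of $u_0$ by $y_0$, or two copies by $y_i$. The result is tame, and $\bd_0=\be_0$ and $\bd_i=2\be_0-\be_i$ form a basis with sum $(2q+1,-1,\dots,-1)$. For (P3) we make, from some copy of $u_0$ on, the block of $v_1$ short instead of the block of $v_0$. This is again tame.

For (P4) we take $s=2$ and use
\[
 \cdots b\,Q^2a^2\,b\ \ Q^2\ \ b'a'^2\,Q^2\,b'a'^2\,Q^2\cdots.
\]
The letters of $Q$ behave as in a tame word, and so do the other letters on either side of the central $Q^2$. The only further edges pass over this $Q^2$, and there are at most three of them. They lie on the path from the last $a$ through the first $b'$ and the last $b$ to the first $a'$. So the defect graph is a forest.
\end{proof}

\subsection{Arbitrary minimum degree}
\begin{proof}[Proof of Proposition~\ref{prop:pattern}(b)]
Take $x$, $r$, and $\rho$ from Lemma~\ref{lem:D}, and put $y=\kappa x$ and $T=x+y=(q+\theta)x$. Note that $T\ge m$. Let $D^*=D+C_1$ for the first assertion and $D^*=D$ for the second, and let $L=\lfloor2D^*\rfloor-6$. For sufficiently large $C_1$ we have
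\begin{equation}\label{eq:L}
 L\ge\max\{x+2,C_1\}\,,\qquad m\le\Big(\kappa+\frac\rho2+\frac1{200}\Big)L\,,\qquad\max\{x,D^*-D\}\ge8\,.
\end{equation}
To see this, note that $(\kappa+\rho/2)\cdot2m\rho=m$. In the first case $L\ge\max\{x,2m\rho\}+C_1$ by Lemma~\ref{lem:D}(ii). In the second case $x\ge m/(1+\kappa)\ge C_1(1+\kappa)^2$, so $L\ge x+2$ by Lemma~\ref{lem:D}(iii). Moreover, $L\ge2m\rho-9$ and $L/200\ge9(1+\kappa)$, which gives the middle inequality.

For real $\tau$ let $S_\tau=\ZZ\cap\bigcup_{j\in\ZZ}[\tau+jT,\tau+jT+x)$. Its \emph{blocks} are the sets of integers in the individual intervals.

\begin{claim}\label{clm:S}
The set $S_\tau$ is $D^*$-sparse. It remains so after either of the following changes.
\begin{enumerate}[label=\upshape(\roman*)]
\item One block is lengthened by one and all later blocks are shifted by one.
\item One block is extended to the right to length $L$ and all later blocks are deleted.
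\end{enumerate}
\end{claim}

\begin{proof}
We apply Corollary~\ref{cor:blocks}. The lengths of the blocks and gaps of $S_\tau$ satisfy $x_j+y_j\ge\lfloor T\rfloor\ge m$. Put $g_j=\binom{x_j}2+\psi(m-y_j)-Dx_j$, and recall that $\psi(x-1)+\psi(m-y)=Dx$.

If $y$ is an integer, then $y_j=y$ and $g_j=(\lfloor x\rfloor-D)(x_j-x)$. If $x$ is an integer, then $x_j=x$ and $g_j=\lceil r\rceil(y-y_j)$. Any $h$ successive blocks and gaps have total length differing from $hT$ by less than one. So in both cases every sum of successive $g_j$ is at most $x+1$. Change~(i) raises one $g_j$ by at most $x+1$.

In all cases the left side of the inequality in Corollary~\ref{cor:blocks} is therefore at most
\[
 D\sum_{j=a}^{b-1}x_j+2x+2+\binom{x_b}2\,.
\]
Since $x-1\le x_b\le L\le2D^*-6$, we have $D^*(x_b-1)-\binom{x_b}2\ge3(x_b-1)\ge3x-6$. This is at least $2x+2$ if $x\ge8$. Otherwise the deficit is less than $8\le(D^*-D)x_a$.
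\end{proof}

\noindent\textbf{The pattern.}
Let $\tau_0=0$ and $\tau_i=(\theta+i-1)x$ for $i\in[q+1]$, so that $\tau_{q+1}=T$. Define $w_0(t)=i$ if $t$ lies in an \emph{arc} $[\tau_i+jT,\tau_{i+1}+jT)$ with $j\in\ZZ$. The positions of the letter $i$ form a subset of $S_{\tau_i}$, so $w_0$ is $D^*$-sparse.

As $T$ is rational, $\ZZ+T\ZZ=\frac1h\ZZ$ for some integer $h$. By Lemma~\ref{lem:D}(i) this group contains $x$ and all $\tau_i$. Thus $w_0=u^\infty$ for a word $u$ of length $hT$ with $\#u=hx(\theta,1,\dots,1)$, which gives (P1). Translating all arcs by an element of $\frac1h\ZZ$ only shifts $w_0$. Consequently the reverse of $w_0(v_0,v_1,\dots,v_q)$ is a shift of $w_0(v_0,v_q,\dots,v_1)$.

For (P2) let $z_i$ arise from $u$ by doubling one letter $i$. Claim~\ref{clm:S}(i) applies to this letter, and distances between other positions do not decrease. We get $\bd_i=\be_i$.

For (P3) we move, from some period on, the boundary between the arcs of $v_0$ and $v_1$ from $\theta x$ to $x$. The positions of $v_0$ and $v_1$ still lie in $S_0$ and $S_{\tau_1}$. Far to the right we obtain a shift of $w_0(v_1,\dots,v_q,v_0)$.

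\smallskip\noindent\textbf{Verification of (P4).}
We choose $s$ and an auxiliary constant $\lambda$ as follows.
\[
\begin{array}{c|c|c|c|c|c}
 &\theta<\frac12,\ q=1&\theta<\frac12,\ q\ge2&\frac12\le\theta<\frac23&\frac23\le\theta<\frac45&\frac45\le\theta\\[2pt]\hline
 s&2&2&3&4&6\\
 \lambda&0.84&0.66&0.96&1.06&1.25\\
 \theta+\rho/2\le&0.81&0.652&0.935&1.041&1.208
\end{array}
\]
The last row holds because $\theta+\rho/2$ increases with $\theta$ and decreases with $q$. In each case $\theta\ge\frac{s-2}{s-1}$. Put $\ell=\lceil\lambda L/(s-1)\rceil\le L$ and $B=(s-1)\ell$. By~\eqref{eq:L},
\begin{equation}\label{eq:gap}
 m\le(q-1)L+B\,.
\end{equation}

Let $\{a,b_1,\dots,b_{s-1}\}$ with $b_1=b$ be the given $s$-clique, and let $Z=a^Lb_1^\ell\cdots b_{s-1}^\ell$. The \emph{left half} of our word follows $w_0(b,Q,a)$ up to the end of an arc of $b$ and then ends with the \emph{new blocks}
\[
 Q^L\,Z\,Q^L\,Z\,.
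\]
In the first column of the table we replace the second $Z$ by $a^\ell b^{\lceil\ell/2\rceil}$. The \emph{right half} is the reverse of the word built in the same way from $b'$, the reversed clique $Q$, and $a'$. Between the halves we put one more $Q^L$. Far to the right this word is a shift of $w_0(b',a',Q)$, so it remains to show that it is $D^*$-sparse.

By~\eqref{eq:gap}, successive new blocks of the same letter in one half or in the central $Q^L$ are separated by at least $m$ positions. Distinct letters in one half are adjacent, and the letters of $Q$ are adjacent to all others. So the defect graph splits into three kinds of parts with no edges between them.

The first kind consists of the occurrences of a letter in $w_0$ together with its first new block. Since $L\ge x$, this block starts no earlier than the next arc of that letter would have started. Claim~\ref{clm:S}(ii) therefore shows that the part is $D^*$-sparse. The second kind is a single block of length at most $L\le2D^*$.

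The third kind is one central part, formed by the blocks that meet the last $B$ positions of the left half or the first $B$ positions of the right half. Number the positions on both sides from the centre, starting with $0$. By~\eqref{eq:gap}, position $i$ on the left and position $j$ on the right can be adjacent only if $i+j<B$. We show that every nonempty union $U$ of these blocks, each completed to a clique, satisfies
\begin{equation}\label{eq:central}
 e(U)\le0.495\,L|U|+O(L)
\end{equation}
with an absolute implied constant. Since $|U|\ge L/4$ and $L\ge C_1$ is large, this gives $e(U)\le D^*(|U|-1)$, and Lemma~\ref{lem:whole} completes the proof.

Outside the first column there are $s-1$ blocks of length $\ell$ on each side. Let $U$ have $u_1$ positions on the left and $u_2$ on the right. At most $|U|\ell/2$ edges lie within blocks, and at most
\[
 u_1u_2-\tfrac12\max\{u_1+u_2-B,0\}^2+O(L)
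\]
edges cross the centre. For $s\le3$ we have $u_1,u_2\in\{0,B/2,B\}$, and this is at most $B|U|/4+O(L)$. In general, $u_1u_2\le|U|^2/4$ gives the bound $(1-1/\sqrt2)B|U|+O(L)$, with the worst case at $|U|=\sqrt2B$. Hence~\eqref{eq:central} follows from
\[
 0.66\big(\tfrac12+\tfrac14\big),\quad0.96\big(\tfrac14+\tfrac14\big),\quad1.06\big(\tfrac16+0.293\big),\quad1.25\big(\tfrac1{10}+0.293\big)\ \le\ 0.495\,.
\]

In the first column each side has a long block and, next to the centre, a short one. We bound numbers of edges in units of $\ell^2$, ignoring errors $O(L)$. A long block spans $1/2$ and a short block spans $1/8$. There are $1/4$ between the short blocks, $1/8$ between a long block and the opposite short block, and none between the long blocks. Split the $1/4$ evenly, and split each of the two crossing terms $1/8$ into $1/12$ for the long block and $1/24$ for the short one. A long block then receives $7/12$ and a short block $7/24$. So $e(U)\le\frac7{12}\ell|U|+O(L)$, and $\frac7{12}\cdot0.84=0.49$.
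\end{proof}

\subsection{Patterns from partitions}
\begin{proof}[Proof of Proposition~\ref{prop:pattern}(c)]
Take a partition of $\ZZ$ into $q$ sets that are $D'$-sparse for some $D'<D$, and let $\Lambda$ be large. Two disjoint intervals of length $\Lambda$ are partitioned in the same way. Repeat periodically the segment from the start of the first to just before the start of the second. By Lemma~\ref{lem:local} this gives a periodic partition into $D$-sparse sets $S_1,\dots,S_q$, and we may assume that none of them is empty.

A \emph{labelling} assigns the vertices of a $q$-clique bijectively to these sets. Suppose we write a word by following a labelling, which we change from time to time in one value, the changes being more than $m$ positions and more than a period apart. Two positions at distance at most $m$ in different sets then get adjacent letters, so the word is $D$-sparse. Any two labellings within a $(q+1)$-clique are linked by such changes, thanks to the spare vertex.

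Let $\pi$ permute $1,\dots,q$ cyclically and fix $0$. Let $u_0$ be a word of this kind over $\{0,\dots,q\}$ that covers $N$ periods, starts with the labelling $S_i\mapsto i$, and changes within its last $O(1)$ positions to $S_i\mapsto\pi(i)$. Put $u=u_0\,\pi(u_0)\cdots\pi^{q-1}(u_0)$. Then (P1) holds with some $\theta>0$ that tends to zero as $N\to\infty$.

All transitions take place in the middle of the initial stretch of $u$, where $0$ does not occur. For (P2) we insert a letter $0$, or overwrite a letter $i$ by $0$. This gives $\bd_0=\be_0$ and $\bd_i=\be_0-\be_i$, with sum $(q+1,-1,\dots,-1)$. For (P3) we change the labelling from $(v_1,\dots,v_q)$ to $(v_2,\dots,v_q,v_0)$. For (P4), with $s=2$, we change it from $(Q,a)$ to $(Q,a')$ and then, using $b'$ as the spare vertex, to $(a',Q)$.
\end{proof}

\section{Proof of the Embedding Lemma}\label{sec:embed}

We first partition $G$ and write a word that matches the partition. The two assertions of Proposition~\ref{prop:embed} are then proved separately.

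Fix the pattern, $\alpha$, and $\eta$. Choose $\Lambda\ge3m$ so large that $D'=D+4m^3/\Lambda$ satisfies $1/D'>1/D-\eta$. For a sufficiently small rational $\xi>0$, (P1) and (P2) show that $\#u+\xi\sum_i\bd_i$ is a positive multiple of $(\theta',1,\dots,1)$ for a rational $\theta'\in(\theta,1)$ with
\[
 \eps=\alpha-\Big(1-\frac1{q+\theta'}\Big)>0\,.
\]
Let $d=\eps/100$, and choose constants $\delta\ll\delta'$ that are small in terms of everything so far. Let $G$ be an $n$-vertex graph with $\delta(G)\ge\alpha n$. All estimates below are uniform in $G$.

\subsection{The partition}
\begin{lemma}\label{lem:partition}
For some bounded $t$ there are a graph $R$ on $[t]\times\{0,\dots,q\}$ and a partition of $V(G)$ into sets $W_v$, $v\in V(R)$, with the following properties, where $N=n/((q+\theta')t)$.
\begin{enumerate}[label=\upshape(\roman*)]
\item We have $|W_{(j,0)}|=(1\pm\delta)\theta'N$ and $|W_{(j,i)}|=(1\pm\delta)N$ for $i\in[q]$.
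\item The edges of $R$ correspond to $(\delta,d)$-regular pairs.
\item Each $K_j=\{j\}\times\{0,\dots,q\}$ is a clique whose pairs are $(\delta,d)$-super-regular.
\item With the weights $|W_v|$, the graph $R$ satisfies the hypothesis of Proposition~\ref{prop:connect}.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta'=b/a$ with positive integers $a,b$, and let $\delta_0\ll\delta$. The Regularity Lemma gives a partition into many clusters whose reduced graph $R_0$, formed by the $(\delta_0,4d)$-regular pairs, has minimum degree at least $(\alpha-\eps/4)v(R_0)$. Let $J$ be the complete $(q+1)$-partite graph with one class of size $b$ and $q$ classes of size $a$. Koml\'os's tiling theorem~\cite{Ko} states that in a large graph of relative minimum degree at least $1-1/(q+b/a)$, disjoint copies of $J$ cover all but a proportion $\delta_0$ of the vertices. We apply it to $R_0$.

In each copy of $J$ split every cluster of the small class into $a$ equal sets and every other cluster into $b$ equal sets. Each class then consists of $ab$ sets, and we form $ab$ cliques $K_j$ by taking one set from each class, the set from the small class getting index $0$. Two sets are adjacent in $R$ if their clusters are adjacent in $R_0$. From each set remove the vertices that are adjacent to less than a proportion $2d$ of another set of the same clique. Altogether $O(\delta_0n)$ vertices are now unassigned.

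Call $j$ \emph{suitable} for an unassigned vertex $v$ if $v$ is adjacent to at least a proportion $2d$ of each of $W_{(j,1)},\dots,W_{(j,q)}$. Every unsuitable $j$ accounts for at least $(1-3d)N$ non-neighbours of $v$, and $v$ has at most $(1-\alpha)n\le(1-\eps)tN$ of those. So at least $\eps t/2$ indices are suitable. We can therefore add every unassigned vertex to $W_{(j,0)}$ for a suitable $j$ in such a way that each set receives $O(\delta_0N/\eps)$ vertices. As $\delta_0\ll\delta$, properties (i)--(iv) follow.
\end{proof}

\subsection{The word}
Let $h$ denote a sufficiently large constant depending only on the pattern and $m$.

\begin{lemma}\label{lem:word}
There are a word $w\colon\ZZ_n\to V(R)$ and a partition of $\ZZ_n$ into successive intervals $X_1,I_1,\dots,X_t,I_t$ with the following properties, where $X=\bigcup_jX_j$ and $F=F(w)$.
\begin{enumerate}[label=\upshape(\roman*)]
\item We have $|w^{-1}(v)|=|W_v|$ for all $v$, and $m\le|X_j|=O(1)$.
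\item On any $h$ consecutive positions of $I_j$ the set of letters is $K_j$.
\item The graph $F$ is $D'$-sparse.
\item If the pattern is linear, then $F$ is a forest in which no edge leaves $X$. Its components in $I_j$ are paths on at most $h$ positions with equal letters. Any $h$ consecutive positions of $I_j$ include an isolated position of every letter of $K_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:connect} we can order each $K_j$, starting with $(j,0)$, so that all these cliques are equivalent. On $X_j$ we write a sequence of transitions from $K_{j-1}$ to $K_j$, where $K_0=K_t$. Before, between, and after them we put $\Lambda$ copies of the appropriate word $u(\cdot)$. There are only boundedly many possible graphs $R$, so these words have bounded length.

Let $\mathbf n_j\in\ZZ^{q+1}$ record how often the letters of $K_j$ still have to be used. By Lemma~\ref{lem:partition}(i) there is an integer $N'$ such that $\mathbf n_j=N'\big(\#u+\xi\sum_i\bd_i\big)+O(\delta N')$. As the $\bd_i$ form a basis of $\ZZ^{q+1}$, we have
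\[
 \mathbf n_j=N'\#u+\sum_i\lambda_i\bd_i\qquad\text{with integers}\qquad\lambda_i=(\xi+O(\delta))N'\in[0,2\xi N']\,.
\]
On $I_j$ we write $N'$ copies of $u(K_j)$ and, for each $i$, replace $\lambda_i$ of them by $z_i(K_j)$. Since $\xi$ is small, we can leave at least $\Lambda$ unchanged copies between any two replaced ones. This gives (i) and (ii). Any $\Lambda$ consecutive positions meet at most one transition, so (iii) follows from Lemma~\ref{lem:local}.

If the pattern is linear, then breaks and isolated positions of all letters occur between any two transitions. Every component of $F$ therefore meets at most one transition and is a tree. Within $I_j$ only equal letters are joined. There no position has two neighbours on the same side, as they would form a triangle with it, so the components are paths. Extending each $X_j$ to the nearest breaks on both sides gives (iv).
\end{proof}

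Let $H=C_n^m-F$, so that $w$ is a homomorphism from $H$ to $R$ and $\Delta(H)\le2m$. We need a bijection $\varphi\colon\ZZ_n\to V(G)$ that maps $H$ into $G$ and $F$ into $G(n,p)$.

\subsection{General patterns}
We embed $H$ at random and apply (R3) to the image of $F$. Nenadov and Pham~\cite{NP} used this strategy together with a spread version of the Blow-up Lemma. As we may lose a small power of $n$, a random partition into small pieces suffices, in the spirit of Kelly, M\"uyesser, and Pokrovskiy~\cite{KMP}.

\begin{proof}[Proof of the first assertion of Proposition~\ref{prop:embed}]
Choose $\nu>0$ with $(1-\nu)/D'>1/D-\eta$, and let $M=\lceil n^\nu\rceil$. Cut every $I_j$ into intervals of lengths between $M$ and $2M$. These intervals and the $X_j$ are called \emph{slots}. There are at most $2n/M$ slots, and every edge of $C_n^m$ lies within a slot or joins consecutive slots.

Let $\pi\colon\ZZ_n\to V(G)$ be a uniformly random bijection with $\pi(s)\in W_{w(s)}$ for all $s$, and put $W_v^J=W_v\cap\pi(J)$ for a slot $J$. Let $\cE$ be the event that the following holds.
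\begin{enumerate}[label=(E\arabic*)]
\item The restriction of $\pi$ to $X$ is a valid embedding of $H[X]$.
\item If $J,J'\subseteq I_j$ are equal or consecutive slots and $v,v'\in K_j$ are distinct, then $(W_v^J,W_{v'}^{J'})$ is $(\delta',d/4)$-super-regular.
\item For every position $s$ in a slot $J\subseteq I_j$, at least a proportion $\frac14(d/2)^{2m}$ of $W_{w(s)}^J$ are candidates of $s$.
\end{enumerate}
By Lemma~\ref{lem:greedy}, (E1) has probability $\Omega(1)$. Given any valid restriction to $X$, the sets $W_v^J$ in (E2) and (E3) are uniformly random subsets of $W_v\setminus\pi(X)$, and they have size at least $M/(2h)$ by Lemma~\ref{lem:word}(ii). So Lemma~\ref{lem:sample} with $a=b=1$ and the union bound show that (E2) and (E3) hold a.a.s. Thus $\PP(\cE)=\Omega(1)$.

If $\cE$ holds, then $H$ has an embedding $\varphi$ into $G$ with $\varphi(J)=\pi(J)$ for all slots $J$. Indeed, keep $\pi$ on $X$. For any two consecutive slots $J,J'\subseteq I_j$, use Lemma~\ref{lem:greedy} to embed the first $m$ positions of $J'$ validly with respect to the sets $W_v^J$ and $W_v^{J'}$. No edge of $H$ now joins unembedded positions of different slots. In each slot at most $2m$ positions have embedded neighbours, and their candidates form a proportion of their class that is bounded below in terms of $d$ and $m$. So Lemma~\ref{lem:blowup} completes the embedding slot by slot.

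Let $\Phi=\varphi(F)$, where $\pi$ is conditioned on $\cE$. Consider a nonempty edge set $E$ forming a graph with $v$ vertices, none of them isolated, and $k$ components. If $E\subseteq\Phi$, then $|E|\le D'(v-k)$, and the ends of every edge of $E$ lie in equal or consecutive slots. At most $(2n/M)^k3^{v-k}$ assignments of the $v$ vertices to slots have this property. Every $W_{v'}$ has size $\Omega(n)$, and $j$ given elements of a set of size $W$ have $j$ given preimages under a uniformly random bijection with probability at most $(e/W)^j$. So each assignment has probability at most $(C'M/n)^v$ for some constant $C'$. Since $v\le2(v-k)$, we obtain
\[
 \PP(E\subseteq\Phi)\le(C''M/n)^{v-k}\le(C''M/n)^{|E|/D'}
\]
for another constant $C''$. By (R3) and the choice of $\nu$, a.a.s.\ $G(n,n^{-1/D+\eta})$ contains a possible value of $\Phi$, and together with $G$ it then contains $C_n^m$.
\end{proof}

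\subsection{Linear patterns}
Here we contract short paths of the random graph to single vertices before applying the Blow-up Lemma. An idea of this kind was used by Nenadov and Truji\'c~\cite{NT}.

\begin{proof}[Proof of the second assertion of Proposition~\ref{prop:embed}]
For large $C$ we may assume that $G(n,C/n)$ contains two independent copies $G_1$, $G_2$ of $G(n,C/(2n))$. By Lemma~\ref{lem:greedy} and (R1), a.a.s.\ some valid embedding of $H[X]$ maps the forest $F[X]$ into $G_1$. Fix it and delete its image from the sets $W_v$. It remains to embed each $I_j$, so fix $j$ and write $W_0,\dots,W_q$ for the remaining sets of $K_j$. Their pairs are $(2\delta,d/2)$-super-regular.

By Lemma~\ref{lem:word}(iv), at least $\gamma|W_i|$ positions of $I_j$ with letter $i$ are isolated in $F$, where $\gamma=1/(2h)$. Let $k=\lceil8h/\gamma\rceil$ and $n_i=\lfloor(1-\gamma/2)|W_i|/k\rfloor$. Pack the nontrivial components with letter $i$ greedily into \emph{bundles} of at most $k$ positions. This needs at most $(1-\gamma)|W_i|/(k-h)+1\le n_i$ bundles. Using isolated positions, complete the packing to exactly $n_i$ bundles of size exactly $k$. Order each bundle so that $F$ joins only consecutive elements of it. The remaining positions are isolated in $F$, and we call them \emph{singles}. Contracting the bundles in $H[I_j]$ gives a graph $H^*$ of maximum degree at most $2mk$, whose edges join objects with different letters.

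Let $n_i'=\lceil(1+\sqrt{\delta'})n_i\rceil$, so that $kn_i'\le(1-\gamma/3)|W_i|$. By (R2), a.a.s.\ each $G_2[W_i]$ contains $n_i'$ disjoint paths on $k$ vertices. Choose such a family $\cB_i$ uniformly at random and regard its paths as $k$-tuples. By symmetry, the $\cB_i$ are independent uniformly random families of disjoint $k$-tuples. Let $\cS_i$ be the set of vertices of $W_i$ not covered by $\cB_i$.

Consider the graph of joined tuples in $G$ on the classes $\cB_i$ and $\cS_i$. By Lemma~\ref{lem:sample} the following holds a.a.s.\ for some $d'>0$ depending only on $d$, $k$, and $m$.
\begin{itemize}
\item Any two classes with different indices form a $(\delta',d')$-regular pair.
\item For $i\ne i'$, every vertex of $W_i$ is joined to at least a proportion $d'$ of $\cB_{i'}$ and of $\cS_{i'}$.
\item For every bundle or single containing a neighbour of $X$, at least a proportion $d'$ of the corresponding class consists of tuples whose entries are candidates of the respective positions.
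\end{itemize}
At most $2q\delta'n_i'$ members of $\cB_i$ are joined to less than a proportion $d'/2$ of some class with a different index. Remove these members and further arbitrary ones until exactly $n_i$ remain, and add the removed vertices to $\cS_i$. This changes every class by a proportion $O(\sqrt{\delta'}/\gamma)$. Hence all pairs of classes with different indices are now $(\delta'',d'/4)$-super-regular, where $\delta''\to0$ as $\delta'\to0$.

The sizes of the classes now equal the numbers of bundles and singles. Lemma~\ref{lem:blowup} embeds $H^*$ while respecting the at most $2m$ restrictions coming from $X$. The resulting map sends $H[I_j]$ and the edges of $H$ between $X$ and $I_j$ into $G$, and it sends $F[I_j]$ into $G_2$. Doing this for all $j\in[t]$ gives a copy of $C_n^m$ in $G\cup G_1\cup G_2$.
\end{proof}

\end{document}
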